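\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\R}{{\bf R}}

\begin{document}
\title{Necessary and sufficient conditions on initial measures\\
for solvability of a semilinear parabolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider nonnegative solutions of
$$
\partial_t u=D_1\Delta u+v^p,\qquad \partial_t v=D_2\Delta v+u^q\qquad\mbox{in }\R^N\times(0,T),
$$
starting from a pair $(\mu,\nu)$ of Radon measures, where $D_1,D_2>0$, $0<p\le q$ and $pq>1$.
We prove that, up to a constant factor, a solution exists if and only if one explicit measure
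built from $\mu$ and $\nu$ is dominated by a Bessel capacity.
This holds for all data and all exponents, including $p<1$.
If $2(q+1)>N(pq-1)$, the constant plays no role and we obtain an exact criterion for local solvability.
If $2(q+1)=N(pq-1)$, we find the exact set of admissible coefficients of the optimal singularities
of Fujishima and Ishige.
\end{abstract}

\section{Introduction}
The subject of this paper is the solvability of
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_t u=D_1\Delta u+v^p,\quad \partial_t v=D_2\Delta v+u^q,\quad u,v\ge0 & \mbox{in }\R^N\times(0,T),\\[3pt]
(u(\cdot,0),v(\cdot,0))=(\mu,\nu) & \mbox{in }\R^N.
\end{array}
\right.
\end{equation}
Throughout, $N\ge1$, $D_1,D_2>0$, $0<p\le q$, $pq>1$, and $\mu$, $\nu$ are nonnegative Radon measures.
The scaling exponents are
$$
\alpha:=\frac{2(p+1)}{pq-1},\qquad \beta:=\frac{2(q+1)}{pq-1}.
$$
Following Fujishima and Ishige \cite{FI1}, we distinguish six cases:
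$$
\begin{array}{lll}
{\rm(A)}\ \beta<N; & {\rm(B)}\ \beta=N,\ p<q; & {\rm(C)}\ \beta=N,\ p=q;\\[3pt]
{\rm(D)}\ \beta>N,\ q>1+\frac2N;\quad & {\rm(E)}\ \beta>N,\ q=1+\frac2N;\quad & {\rm(F)}\ \beta>N,\ q<1+\frac2N.
\end{array}
$$
Nontrivial global-in-time solutions exist only in case (A) (see \cite{EH,FI1}).
For singular data the following is known.
\begin{itemize}
\item[(1)]
Necessary conditions in terms of the masses of balls were found in \cite{FI1}. In case (A) they read
\begin{equation}
\label{ball}
\mu(B(x,\rho))\le C\rho^{N-\alpha},\quad \nu(B(x,\rho))\le C\rho^{N-\beta},\qquad x\in\R^N,\ 0<\rho\le\sqrt T.
\end{equation}
\item[(2)]
The strongest admissible one-point singularities were identified in \cite[Theorem~1.2]{FI2}.
With $\chi:=\chi_{B(0,1)}$, in cases (A), (B) and (C) they are, respectively,
\begin{align}
\label{dA}
&\mu=c_1|x|^{-\alpha}\chi, &&\nu=c_2|x|^{-\beta}\chi,\\
\label{dB}
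&\mu=c_1|x|^{-\alpha}\Big|\log\frac{|x|}{2}\Big|^{-\frac{p}{pq-1}}\chi,
&&\nu=c_2|x|^{-N}\Big|\log\frac{|x|}{2}\Big|^{-\frac{1}{pq-1}-1}\chi,\\
\label{dC}
&\mu=c_1|x|^{-N}\Big|\log\frac{|x|}{2}\Big|^{-\frac N2-1}\chi,
&&\nu=c_2|x|^{-N}\Big|\log\frac{|x|}{2}\Big|^{-\frac N2-1}\chi.
\end{align}
There is a solution when $c_1$ and $c_2$ are small, and none when one of them is large.
In cases (D) and (E) the same theorem gives an integral test for radial functions $\mu$
under monotonicity assumptions, and it settles case (F) for all data.
\item[(3)]
Fujishima, Ishige and Kawakami \cite{FIK} extended the existence results in (2) to uniformly local
Morrey and weak Zygmund type spaces. Outside case (F) they need $\mu$ to be a function,
and in cases (A)--(C) also $\nu$.
\end{itemize}
Except in case (F), these results do not characterize the admissible data.
More is known for the single equation $\partial_tu=\Delta u+u^p$.
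Baras and Pierre \cite{BP} gave an exact dual criterion, in terms of test functions, for problems with convex nonlinearities.
Capacitary conditions are due to Nguyen \cite{N} and to Diebou and Phuc \cite{DP}.
Hisa \cite{H} recently computed the exact threshold coefficient of the optimal singularity for $p=1+2/N$.
For elliptic Lane--Emden systems, capacitary conditions were obtained by Bidaut-V\'eron, Nguyen and V\'eron \cite{BNV}.

Here we sharpen (2) in two directions. We replace the model singularities by arbitrary measures,
and for the model singularities we replace ``small'' and ``large'' by the exact threshold.
\vspace{5pt}

Let $G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, $S(t)\mu:=G(\cdot,t)*\mu$, and
$$
[H_if](t):=\int_0^tS(D_i(t-s))f(s)\,ds,\qquad i=1,2.
$$
\begin{definition}
Let $0<T\le\infty$. A pair $(u,v)$ of nonnegative, measurable, almost everywhere finite functions
is a solution to {\rm(P)} in $\R^N\times[0,T)$ if
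\begin{equation}
\label{int}
u=S(D_1t)\mu+H_1v^p,\qquad v=S(D_2t)\nu+H_2u^q
\end{equation}
almost everywhere in $\R^N\times(0,T)$. It is a supersolution if \eqref{int} holds with $\ge$.
\end{definition}
\begin{remark}
\label{R1}
{\rm(i)} The iterates of \eqref{int} starting from $(0,0)$ increase and stay below every supersolution.
Hence a supersolution yields a (minimal) solution; see also {\rm\cite{IKS}}.
We represent a solution by the right-hand sides of \eqref{int}, so that \eqref{int} holds everywhere.
\newline
{\rm(ii)} For $k>0$, the map $(u,v)\mapsto(k^\alpha u(kx,k^2t),k^\beta v(kx,k^2t))$ takes solutions to solutions,
with rescaled data and with $T$ replaced by $T/k^2$.
\end{remark}

We attach to the data a single measure $\sigma_T$, and to $(p,q)$ two exponents $r$ and $\kappa$:
\begin{equation}
\label{sigma}
\begin{array}{llll}
\displaystyle\sigma_T:=\nu+\Big(\int_0^T[S(t)\mu]^q\,dt\Big)dx,\quad & r:=pq,\quad & \kappa:=q+1\quad & \mbox{if }p<q,\\[8pt]
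\sigma_T:=\mu+\nu, & r:=p, & \kappa:=1 & \mbox{if }p=q.
\end{array}
\end{equation}
Let $r':=r/(r-1)$. For compact sets $K$ and Borel measures $\sigma$ on $\R^N$, put
\begin{gather*}
g_T(x):=\int_0^\infty t^{\frac\kappa r-1}e^{-\frac tT}G(x,t)\,dt,\qquad
{\rm Cap}_T(K):=\inf\big\{\|h\|_{L^{r'}}^{r'}:\ h\ge0,\ g_T*h\ge1\mbox{ on }K\big\},\\
|||\sigma|||_T:=\inf\big\{A\ge0:\ \sigma(K)\le A\,{\rm Cap}_T(K)\mbox{ for all compact }K\big\}.
\end{gather*}
Up to normalization, ${\rm Cap}_1$ is the Bessel capacity of order $2\kappa/r$ and exponent $r'$,
and ${\rm Cap}_T$ is its dilation to the length scale $\sqrt T$.
In case (A), ${\rm Cap}_\infty$ is the corresponding Riesz capacity.
Our first theorem covers all six cases.

\begin{theorem}
\label{T1}
There are $\gamma_1,\gamma_2>0$, depending only on $N$, $p$, $q$, $D_1$ and $D_2$, with the following properties.
Let $\mu$, $\nu$ be Radon measures and $0<T<\infty$. In case {\rm(A)} we also allow $T=\infty$.
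\begin{itemize}
\item[{\rm(a)}] If {\rm(P)} has a solution in $\R^N\times[0,T)$, then $|||\sigma_T|||_T\le\gamma_1$.
\item[{\rm(b)}] If $|||\sigma_T|||_T\le\gamma_2$, then {\rm(P)} has a solution in $\R^N\times[0,T)$.
\end{itemize}
\end{theorem}
In particular, {\rm(P)} is locally solvable for some positive multiple of $(\mu,\nu)$ if and only if
$|||\sigma_T|||_T<\infty$ for some $T$, and for every multiple if and only if $|||\sigma_T|||_T\to0$ as $T\to0$.
When $\beta>N$ the constants disappear.

\begin{theorem}
\label{T2}
In cases {\rm(D)}, {\rm(E)} and {\rm(F)}, problem {\rm(P)} has a local-in-time solution if and only if
\begin{equation}
\label{DEF}
\sup_{x\in\R^N}\bigg\{\nu(B(x,1))+\int_0^1\!\!\int_{B(x,1)}[S(t)\mu](y)^q\,dy\,dt\bigg\}<\infty.
\end{equation}
\end{theorem}
In the remaining cases the size of the data matters. Let $s_N$ be the area of the unit sphere in $\R^N$.

\begin{theorem}
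\label{T3}
Let $c_1,c_2\ge0$.
\begin{itemize}
\item[{\rm(a)}]
In case {\rm(A)}, problem {\rm(P)} with the data \eqref{dA} has a local-in-time solution if and only if
{\rm(P)} with the data $(c_1|x|^{-\alpha},c_2|x|^{-\beta})$ has a self-similar solution.
It then has a global-in-time solution.
\item[{\rm(b)}]
In case {\rm(B)}, let
$$
U_0:=S(D_1)|\cdot|^{-\alpha},\qquad U_1:=\int_0^1S(D_1(1-s))\,G(\cdot,D_2s)^p\,ds.
$$
Problem {\rm(P)} with the data \eqref{dB} has a local-in-time solution if and only if there is $Y\ge0$ with
\begin{equation}
\label{thB}
s_Nc_2+2\,\|c_1U_0+Y^pU_1\|_{L^q}^q\le\frac{Y}{pq-1}.
\end{equation}
\item[{\rm(c)}]
In case {\rm(C)}, problem {\rm(P)} with the data \eqref{dC} has a local-in-time solution if and only if there are $X,Y\ge0$ with
\begin{equation}
\label{thC}
s_Nc_1+\frac{Y^p}{2\pi D_2\,p^{N/2}}\le\frac N2X,\qquad
s_Nc_2+\frac{X^p}{2\pi D_1\,p^{N/2}}\le\frac N2Y.
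\end{equation}
\end{itemize}
\end{theorem}
Thus a solution exists on the threshold curve itself.
For $D_1=D_2=1$ and $c_1=c_2$, part (c) gives the constant of \cite{H} for the Laplacian.

Theorem~\ref{T1} also decides solvability for data carried by surfaces or fractals.
We say that a nonzero compactly supported measure $\omega$ has \emph{codimension} $d\in[0,N]$ if
$\omega(B(x,\rho))$ is comparable to $\rho^{N-d}$ for $x\in{\rm supp}\,\omega$ and $0<\rho\le1$.

\begin{corollary}
\label{C1}
If $\mu$ and $\nu$ have codimensions $d_1$ and $d_2$, then {\rm(P)} has a local-in-time solution
if and only if $d_1<2/(q-1)$ and $d_2<\beta$.
\end{corollary}

\begin{remark}
{\rm(i)} In case {\rm(A)}, small data with $d_1=0$ and $d_2=\beta$ satisfy \eqref{ball} but admit no solution.
So the necessary conditions of {\rm\cite{FI1}} are not sufficient, however small their constants.
\newline
{\rm(ii)} One cannot take $\gamma_1=\gamma_2$ in general.
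Consider case {\rm(C)} with $D_1=D_2$, and let $c>0$ be the largest number such that $(c,0)$ satisfies \eqref{thC},
say with $(X,Y)$. By strict convexity (or directly, if $X=Y$), the pair $(c/2,c/2)$ satisfies \eqref{thC} strictly
when $X$ and $Y$ are both replaced by $(X+Y)/2$.
Hence, for some $c'>c/2$, the coefficients $(c',c')$ are admissible and $(2c',0)$ are not, although they give the same $\sigma_T$.
\newline
{\rm(iii)} For general data in cases {\rm(A)--(C)} we determine the threshold only up to a constant factor.
Theorem~{\rm\ref{T3}~(a)} is a reduction to self-similar solutions, not a closed formula.
\end{remark}

The link between superlinear equations and trace inequalities, and the use of dyadic Carleson measures,
come from the scalar theory of Kalton and Verbitsky \cite{KV} and Phuc and Verbitsky \cite{PV}.
As in \cite{BNV}, we compare an iterated potential with a single one.
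The main new estimate is Lemma~\ref{key}. It shows that for every $p<q$ one passage through both equations
is controlled by a single nonlinearity of degree $pq$.
For $p=q$ the relevant degree is $p$, which explains the different logarithmic exponents in \eqref{dB} and \eqref{dC}.
The proof of Theorem~\ref{T3}~(b), (c) uses the same scheme as \cite{H}.
In case (B) the profile of $u$ is not Gaussian, and both data contribute to it.

Section~2 replaces the capacity by an inequality for the heat semigroup.
Sections~3 and 4 show that this inequality is necessary and sufficient.
Section~5 treats the thresholds in cases (B) and (C), and Section~6 completes the proofs.

\section{Preliminaries}
We write $\|\cdot\|_k$ for the norm of $L^k(\R^N)$. The letters $C$, $c$ stand for positive constants
determined by $N$, $p$, $q$, $D_1$, $D_2$ and any fixed auxiliary exponents.
In Section~5, and in the proofs of Theorem~\ref{T2} and Corollary~\ref{C1}, they may also depend on the data.
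We often use
$$
q>1,\qquad p\beta=\alpha+2,\qquad q\alpha=\beta+2,\qquad \beta(r-1)=2\kappa.
$$
For $k>0$ let $P^k_t(x):=t^{-N/2}(1+|x|/\sqrt t)^{-k}$. Then
\begin{equation}
\label{peetre}
P^k_t(x)\le(1+|x-y|/\sqrt t)^kP^k_t(y).
\end{equation}
With $D:=\max\{D_1,D_2,1\}$, it follows that
\begin{equation}
\label{SP}
P^k_t\le CS(t)P^k_t,\qquad S(\tau)P^k_t\le CP^k_t\quad(0<\tau\le Dt).
\end{equation}
Also $G(\cdot,\tau)\le CP^k_t$ when $\tau$ is comparable to $t$, and
\begin{equation}
\label{PP}
P^k_s*P^k_t\le CP^k_t\qquad(0<s\le t,\ k>N).
\end{equation}
For $|x|\le\sqrt t$, \eqref{PP} follows from $\|P^k_s\|_1=C$.
For $|x|>\sqrt t$, use that $|y|$ or $|x-y|$ is at least $|x|/2$, and that $P^k_s(x/2)+P^k_t(x/2)\le CP^k_t(x)$.

\begin{lemma}
\label{cubes}
Let $Q_j:=\ell(j+[0,1)^N)$ for $j\in{\bf Z}^N$, let $\ell^2/4\le t\le\ell^2$ and $k>N$.
Every nonnegative Borel measure $\omega$ satisfies
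$$
\|S(t)\omega\|_r^r\le C\ell^{-N(r-1)}\sum_j\omega(Q_j)^r,\qquad
\|S(t)\omega\|_\infty+\|P^k_t*\omega\|_\infty\le C\ell^{-N}\sup_j\omega(Q_j).
$$
\end{lemma}
{\bf Proof.}
For $x\in Q_i$ and $y\in Q_j$ we have $G(x-y,t)\le CP_t^k(x-y)\le C\ell^{-N}(1+|i-j|)^{-k}$.
Apply Young's inequality on ${\bf Z}^N$. $\Box$
\vspace{5pt}

For a Radon measure $\sigma$ and $0<T\le\infty$, let $[\sigma]_T$ be the least $A\in[0,\infty]$ such that
\begin{equation}
\label{E}
\int_0^Tt^{\kappa-1}\|S(t)(f\sigma)\|_r^r\,dt\le A^{r-1}\int f^r\,d\sigma
\qquad\mbox{for all Borel functions }f\ge0.
\end{equation}
If $\sigma$ is not locally finite, put $[\sigma]_T:=\infty$.
The quantities $[\sigma_T]_T$ and $|||\sigma_T|||_T$ are invariant under the scaling of Remark~\ref{R1}~(ii).

\begin{lemma}
\label{equiv}
Let $0<T<\infty$, or let $T=\infty$ and $\beta<N$. Then $c\,|||\sigma|||_T\le[\sigma]_T\le C\,|||\sigma|||_T$.
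\end{lemma}
{\bf Proof.}
By scaling we may take $T\in\{1,\infty\}$, and we may assume that $\sigma$ is Radon.
By the capacitary characterization of trace inequalities \cite[Theorem~7.2.1]{AH},
$|||\sigma|||_T$ is comparable to the least $A$ such that $\int(g_T*h)^{r'}d\sigma\le A\|h\|_{r'}^{r'}$ for all $h\ge0$.
By duality this is the least $A$ such that $\|g_T*(f\sigma)\|_r^r\le A^{r-1}\int f^rd\sigma$ for all $f\ge0$.
It remains to check that, for nonnegative measures $\omega$,
\begin{equation}
\label{wolff}
c\|g_T*\omega\|_r^r\le\int_0^Tt^{\kappa-1}\|S(t)\omega\|_r^r\,dt\le C\|g_T*\omega\|_r^r.
\end{equation}
This is a form of Wolff's inequality.
Put $a:=2\kappa/r=\beta/r'$ and $\varphi(t):=t^{a/2}[S(t)\omega](x)$.
The middle term in \eqref{wolff} is $\int\!\int_0^T\varphi^r\,\frac{dt}t\,dx$.
Since $\varphi(t)\le C\varphi(s)$ for $t\le s\le2t$, both $\sup_{t<T}\varphi$ and $\int_0^T\varphi\,\frac{dt}t$
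are at most $C[g_T*\omega](x)$. This gives the upper bound.

If $\beta\le N$, then $a<N$, and the Muckenhoupt--Wheeden theorem (\cite{MW}, \cite[Section~3.6]{AH}) states that
$$
\|g_T*\omega\|_r\le C\Big\|\sup_{0<\rho<\sqrt T/2}\rho^{a-N}\omega(B(\cdot,\rho))\Big\|_r.
$$
As $\rho^{a-N}\omega(B(x,\rho))\le C\varphi(t)$ for $\rho^2\le t\le2\rho^2$, the lower bound follows.
If $\beta>N$, let $\Sigma:=\sum_j\omega(Q_j)^r$, where $\ell=1$.
Lemma~\ref{cubes} gives $\|S(t)\omega\|_r\le C\min\{t,1\}^{-N/2r'}\Sigma^{1/r}$.
Since $a>N/r'$, Minkowski's inequality yields $\|g_1*\omega\|_r^r\le C\Sigma$.
Finally, $\Sigma\le C\|S(t)\omega\|_r^r$ for $1/2\le t\le1$. $\Box$

\begin{lemma}
\label{size}
For a Radon measure $\sigma$, $x\in\R^N$ and $0<\rho\le\sqrt T$,
$$
\sigma(B(x,\rho))\le C[\sigma]_T\,\rho^{N-\beta},\qquad
[\sigma]_T^{r-1}\le\int_0^Tt^{\kappa-1}\|S(t)\sigma\|_\infty^{r-1}\,dt.
$$
\end{lemma}
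{\bf Proof.}
For the first inequality take $f=\chi_B$, $B=B(x,\rho)$, in \eqref{E}, and note that
$S(t)(f\sigma)\ge c\rho^{-N}\sigma(B)$ on $B$ for $\rho^2/2<t<\rho^2$.
For the second, integrate H\"older's inequality $[S(t)(f\sigma)]^r\le[S(t)\sigma]^{r-1}S(t)(f^r\sigma)$. $\Box$

\section{Necessary conditions}
\begin{theorem}
\label{nec}
If {\rm(P)} has a solution in $\R^N\times[0,T)$, where $0<T\le\infty$, then $[\sigma_T]_T\le C$.
\end{theorem}
The case $T=\infty$ follows from the case $T<\infty$ by monotone convergence in \eqref{E};
the measure $\sigma_\infty$ is locally finite by Lemma~\ref{size}.
By scaling we therefore assume in this section that $T=1$.
Given a solution $(u,v)$, define measures on $\R^N\times[0,1)$ by
\begin{equation}
\label{mn}
m:=\mu\otimes\delta_0+v^p\,dx\,dt,\qquad n:=\nu\otimes\delta_0+u^q\,dx\,dt,\qquad
\lambda:=\left\{\begin{array}{ll}n&\mbox{if }p<q,\\ m+n&\mbox{if }p=q.\end{array}\right.
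\end{equation}
Then
\begin{equation}
\label{rep}
u(x,t)=\int_{\{s<t\}}G(x-z,D_1(t-s))\,dm(z,s),\quad
v(x,t)=\int_{\{s<t\}}G(x-z,D_2(t-s))\,dn(z,s).
\end{equation}
Since $u$ and $v$ are finite almost everywhere, $m$ and $n$ are finite on compact subsets of $\R^N\times[0,1)$.
For a cube $Q$ of side $\ell=\ell(Q)$ we write $\widehat Q:=Q\times[0,\ell^2]$.

\begin{lemma}
\label{growth}
Let $Q$ be a cube of side $\ell\le1/4$. Then
$$
\lambda(\widehat Q)\le C\ell^{N-\beta},\qquad
\ell^{(\beta-N)(r-1)}\lambda(\widehat Q)^r\le C\lambda\big(Q\times(\ell^2,4\ell^2]\big).
$$
\end{lemma}
{\bf Proof.}
Let $0\le t<t'\le4\ell^2$ and $h:=(t'-t)/4$.
Let $E$ denote any factor of the form $\exp(-C\ell^2/h)$.
Since $\ell^2/h\ge1$, such factors absorb constants and powers of $h/\ell^2$.
If $x,z\in Q$ and $h\le\tau\le4\ell^2$, then $G(x-z,D_i\tau)\ge E\ell^{-N}$. By \eqref{rep},
$$
u\ge E\ell^{-N}m(Q\times[0,t]),\qquad v\ge E\ell^{-N}n(Q\times[0,t])\qquad\mbox{on }Q\times[t+h,t'].
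$$
If $p=q$, we integrate $u^p+v^p$ over this set.
If $p<q$, we integrate $v^p$ over $Q\times(t+h,t+2h]$ and use \eqref{rep} again to get
$$
u\ge Eh\big[\ell^{-N}n(Q\times[0,t])\big]^p\qquad\mbox{on }Q\times[t+3h,t'],
$$
and then we integrate $u^q$ over the last set. In both cases
$$
\lambda(Q\times(t,t'])\ge Eh^\kappa\ell^{-N(r-1)}\lambda(Q\times[0,t])^r.
$$
For $y(t):=\ell^{\beta-N}\lambda(Q\times[0,t])$ this reads
$$
y(t')-y(t)\ge\exp\Big(-\frac{C\ell^2}{t'-t}\Big)y(t)^r.
$$
The choice $t=\ell^2$, $t'=4\ell^2$ gives the second assertion.
Next suppose that $y(\ell^2)>0$ and take $t_j:=(2-1/j)\ell^2$.
Then $\log y(t_{j+1})\ge r\log y(t_j)-Cj(j+1)$, and so
$$
r^{-j}\log y(2\ell^2)\ge r^{-j}\log y(t_{j+1})\ge\log y(\ell^2)-C\sum_{i=1}^\infty i(i+1)r^{-i}.
$$
Since $y(2\ell^2)<\infty$, letting $j\to\infty$ gives $y(\ell^2)\le C$. $\Box$
\vspace{5pt}

Let ${\cal D}$ be the family of half-open dyadic cubes of side at most $1/4$.

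\begin{lemma}
\label{carleson}
For every Borel function $f\ge0$ on $\R^N\times[0,1)$,
\begin{equation}
\label{car}
\sum_{Q\in{\cal D}}\ell(Q)^{2\kappa-N(r-1)}\Big(\int_{\widehat Q}f\,d\lambda\Big)^r
\le C\int_{\R^N\times[0,1/16]}f^r\,d\lambda.
\end{equation}
If $\beta=N$, then $\lambda(\widehat Q)\le C|\log\ell(Q)|^{-1/(r-1)}$ for $Q\in{\cal D}$.
\end{lemma}
{\bf Proof.}
Put $w_Q:=\ell(Q)^{(\beta-N)(r-1)}\lambda(\widehat Q)^r$.
The sets $Q'\times(\ell(Q')^2,4\ell(Q')^2]$, $Q'\in{\cal D}$, are pairwise disjoint, and they lie in $\widehat Q$ when $Q'\subsetneq Q$.
We use the second assertion of Lemma~\ref{growth} for $Q'\subsetneq Q$, and the first one for $Q'=Q$, to obtain
$$
\sum_{Q'\subset Q}w_{Q'}\le C\lambda(\widehat Q),\qquad Q\in{\cal D}.
$$
Now \eqref{car} is the dyadic Carleson embedding theorem, whose proof we recall.
Let $f_Q$ be the $\lambda$-average of $f$ on $\widehat Q$ (zero if $\lambda(\widehat Q)=0$), and let $f^*:=\sup_Qf_Q\chi_{\widehat Q}$.
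Any two sets $\widehat Q$ are nested or disjoint.
Passing to the maximal cubes with $f_Q>s$, we get $\sum_{f_Q>s}w_Q\le C\lambda(\{f^*>s\})$.
Hence $\sum_Qw_Qf_Q^r\le C\int(f^*)^rd\lambda$, and Doob's maximal inequality gives \eqref{car}.

If $\beta=N$ and $\ell(Q)=2^{-j}$, take $f=\chi_{\widehat Q}$.
The $j-1$ cubes of ${\cal D}$ containing $Q$ give $(j-1)\lambda(\widehat Q)^r\le C\lambda(\widehat Q)$. $\Box$
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{nec}.}
Let $\epsilon:=\min\{D_1,1\}$, so that $u(s)\ge(\epsilon/D_1)^{N/2}S(\epsilon s)\mu$. Put
$$
\omega:=(\mu+\nu)\otimes\delta_0\quad\mbox{if }p=q,\qquad
\omega:=\nu\otimes\delta_0+(\epsilon/D_1)^{\frac{Nq}2}[S(\epsilon s)\mu]^q\,dx\,ds\quad\mbox{if }p<q.
$$
Then $\omega\le\lambda$. Define measures on $\R^N$ by $\omega_t(K):=\omega(K\times[0,t])$, and note that $\omega_t\le C\sigma_1$.
Given $f=f(x)\ge0$, we apply \eqref{car} to $f\,d\omega/d\lambda$. Since $d\omega/d\lambda\le1$,
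we obtain \eqref{car} with $\omega$ in place of $\lambda$.
Lemma~\ref{cubes}, used on each time interval $[\ell^2/4,\ell^2]$ with $\ell=2^{-j}$, $j\ge2$, now gives
\begin{equation}
\label{omega}
\int_0^{1/16}t^{\kappa-1}\|S(t)(f\omega_t)\|_r^r\,dt\le C\int f^r\,d\sigma_1.
\end{equation}
If $p=q$, this says that $[\sigma_1]_{1/16}\le C$.

Let $p<q$. For $Q\in{\cal D}$ we have $u\ge c\ell^{-N}\mu(Q)$ on $Q\times[\ell^2/2,\ell^2]$, and so
$\ell^{N+2}[\ell^{-N}\mu(Q)]^q\le C\lambda(\widehat Q)\le C\ell^{N-\beta}$.
Thus $\mu(Q)\le C\ell^{N-\alpha}$, and $\|S(s)\mu\|_\infty\le Cs^{-\alpha/2}$ for $0<s\le1$.
Since $q\alpha=\beta+2$,
$$
\Gamma_t(x):=\int_{\epsilon t}^1[S(s)\mu](x)^q\,ds\le\min\{\Gamma_0(x),Ct^{-\beta/2}\}.
$$
We have $\sigma_1\le C\omega_t+\Gamma_t\,dx$; in particular $\sigma_1$ is locally finite. As $r-2\kappa/\beta=1$,
$$
\int_0^{1/16}t^{\kappa-1}\|S(t)(f\Gamma_t)\|_r^r\,dt
\le\int f^r\int_0^\infty t^{\kappa-1}\min\{\Gamma_0,Ct^{-\beta/2}\}^r\,dt\,dx
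\le C\int f^r\Gamma_0\,dx.
$$
The last integral is at most $\int f^rd\sigma_1$. Together with \eqref{omega}, this gives $[\sigma_1]_{1/16}\le C$ again.

Finally, $\|S(t)(f\sigma_1)\|_r$ is nonincreasing in $t$. Hence $[\sigma_1]_1\le C[\sigma_1]_{1/16}\le C$. $\Box$

\section{Sufficient conditions}
\begin{theorem}
\label{suf}
There is $\gamma>0$, depending only on $N$, $p$, $q$, $D_1$ and $D_2$, such that {\rm(P)} has a solution
in $\R^N\times[0,T)$ whenever $0<T\le\infty$ and $[\sigma_T]_T\le\gamma$.
\end{theorem}
In this section $\sigma:=\sigma_T$, $A:=[\sigma]_T<\infty$ and $0<t<T$. Put
$$
M:=(N+1)r',\qquad P_t:=P^M_t,\qquad V(t):=P_t*\sigma,\qquad
I(t):=\int_0^ts^{\kappa-1}P_t*V(s)^r\,ds.
$$
By Lemmas~\ref{cubes} and \ref{size}, $V(t)\le CAt^{-\beta/2}$.
By \eqref{PP}, $P_t*V(s)\le CV(t)$ for $s\le t$.

Call a function $F\ge0$ \emph{regular} if $F(y,s)\le CF(z,s)$ whenever $|y-z|\le\sqrt s$.
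Such a function satisfies $F(s)\le CS(s)F(s)$. Since $D_i(t-s)+s$ is comparable to $t$, we get
\begin{equation}
\label{reg}
S(D_i(t-s))F(s)\le CP_t*F(s),\qquad [H_iF](t)\le C\int_0^tP_t*F(s)\,ds.
\end{equation}
By \eqref{peetre}, the positive powers of $V$ are regular.

\begin{lemma}
\label{point}
$I(t)\le CA^{r-1}V(t)$.
\end{lemma}
{\bf Proof.}
Fix $(x,t)$ and let $f(z):=P_t(x-z)^{1/r}$.
For $s\le t$, \eqref{peetre} gives $f(y)\le(1+|y-z|/\sqrt s)^{M/r}f(z)$.
Since $M-M/r=N+1$, it follows from \eqref{SP} that
$$
fV(s)\le P^{N+1}_s*(f\sigma)\le CP^{N+1}_s*S(s)(f\sigma).
$$
Therefore $\|fV(s)\|_r\le C\|S(s)(f\sigma)\|_r$, and by \eqref{E},
$$
I(x,t)=\int_0^ts^{\kappa-1}\|fV(s)\|_r^r\,ds\le CA^{r-1}\int f^r\,d\sigma=CA^{r-1}V(x,t).\qquad\Box
$$

\begin{lemma}
\label{key}
If $p<q$, then $H_2\big[(H_1V^p)^q\big]\le CI$.
\end{lemma}
{\bf Proof.}
Recall that $r=pq$ and $\kappa-1=q$. By \eqref{reg}, $H_2[t^qV^r]\le CI$.

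\noindent\underline{Case $p\le1$}:
Jensen's inequality and \eqref{reg} give
$$
[H_1V^p](t)\le\int_0^t\big[S(D_1(t-s))V(s)\big]^p\,ds\le CtV(t)^p.
$$
Hence $(H_1V^p)^q\le Ct^qV^r$, and the assertion follows.

\noindent\underline{Case $p>1$}:
Let $\theta:=(p-1)/(r-1)\in(0,1)$. Then
$$
p=(1-\theta)+r\theta,\qquad q(1-\theta)=r(1-q\theta).
$$
The assumption $p<q$ is equivalent to $(q+1)\theta<1$.
Fix $\epsilon>0$ with $(q+1+\epsilon)\theta<1$, so that $\zeta:=(q+\epsilon)\theta/(1-\theta)<1$. Put
$$
J(t):=t^{-1-\epsilon}\int_0^ts^{q+\epsilon}P_t*V(s)^r\,ds.
$$
We write $V(s)^p=(s^{-\zeta}V(s))^{1-\theta}(s^{q+\epsilon}V(s)^r)^\theta$.
By \eqref{reg} and H\"older's inequality for the measure $P_t(x-y)\,dy\,ds$,
$$
[H_1V^p](t)\le C\Big(\int_0^ts^{-\zeta}P_t*V(s)\,ds\Big)^{1-\theta}\big(t^{1+\epsilon}J(t)\big)^\theta
\le Ct^{1-q\theta}V(t)^{1-\theta}J(t)^\theta.
$$
Since $q\theta<1$, we deduce that
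$$
(H_1V^p)^q\le C(t^qV^r)^{1-q\theta}J^{q\theta}\le C(t^qV^r+J).
$$
The function $J$ is regular by \eqref{peetre}. Using \eqref{reg}, \eqref{PP} and Fubini's theorem, we find
$$
[H_2J](t)\le C\int_0^t\tau^{-1-\epsilon}\int_0^\tau s^{q+\epsilon}P_t*V(s)^r\,ds\,d\tau\le\frac C\epsilon I(t).\qquad\Box
$$

\noindent{\bf Proof of Theorem~\ref{suf}.}
By Remark~\ref{R1}~(i), a supersolution is enough.

Let $p=q$. There is $C_0$ with $S(D_1t)\mu+S(D_2t)\nu\le C_0V$.
By \eqref{reg} and Lemma~\ref{point}, $H_iV^p\le CI\le CA^{p-1}V$.
Thus $(2C_0V,2C_0V)$ is a supersolution if $A$ is small.

Let $p<q$ and $\epsilon_0:=\min\{D_1/2,1\}$. Jensen's inequality gives
$[S(D_1s)\mu]^q\le S((D_1-\epsilon_0)s)[S(\epsilon_0s)\mu]^q$.
Since $D_2(t-s)+(D_1-\epsilon_0)s$ is comparable to $t$,
$$
H_2\big[(S(D_1\,\cdot)\mu)^q\big](t)\le CP_t*\int_0^t[S(\epsilon_0s)\mu]^q\,ds\le CV(t).
$$
Hence there is $C_0$ such that $S(D_2t)\nu+2^{q-1}H_2[(S(D_1\,\cdot)\mu)^q]\le C_0V$. Put
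$$
\overline v:=2C_0V,\qquad \overline u:=S(D_1t)\mu+H_1\overline v^p.
$$
By Lemmas~\ref{point} and \ref{key},
$$
S(D_2t)\nu+H_2\overline u^q\le C_0V+C(2C_0)^rA^{r-1}V\le\overline v
$$
if $A$ is small. As $\overline v$ is finite, this also shows that $\overline u$ is finite almost everywhere.
So $(\overline u,\overline v)$ is a supersolution. $\Box$

\section{Cases (B) and (C)}
In this section $\beta=N$, and the data are \eqref{dB} or \eqref{dC} with $(c_1,c_2)\ne(0,0)$. Put
$$
b:=\frac1{r-1},\qquad L=L(t):=\Big|\log\frac{\sqrt t}2\Big|\quad(0<t\le1),\qquad
\nu_*(x):=|x|^{-N}L(|x|^2)^{-1-b}\chi(x).
$$
In case (B), $\mu=c_1|x|^{-\alpha}L(|x|^2)^{-pb}\chi$ and $\nu=c_2\nu_*$, and
$$
\alpha<N,\qquad Np=\alpha+2,\qquad q\alpha=N+2,\qquad pqb=1+b.
$$
In case (C), $(\mu,\nu)=(c_1\nu_*,c_2\nu_*)$, $b=N/2$, $Np=N+2$ and $pb=1+b$.
The function $L$ is decreasing, and for $k>0$,
\begin{equation}
\label{logint}
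\nu_*(B(0,\sqrt t))=\frac{s_N}bL(t)^{-b},\qquad \int_0^tL(s)^{-1-k}\,\frac{ds}s=\frac2kL(t)^{-k}.
\end{equation}
In case (B) we set
$$
F(Y):=b^{-1}\big(s_Nc_2+2\|c_1U_0+Y^pU_1\|_q^q\big),
$$
and in case (C),
$$
F_1(Y):=b^{-1}\big(s_Nc_1+2\|G(\cdot,D_2)\|_p^pY^p\big),\qquad
F_2(X):=b^{-1}\big(s_Nc_2+2\|G(\cdot,D_1)\|_p^pX^p\big).
$$
Then \eqref{thB} reads $F(Y)\le Y$.
Since $\|G(\cdot,D_i)\|_p^p=(4\pi D_ip^{N/2})^{-1}$ in case (C), \eqref{thC} reads $F_1(Y)\le X$, $F_2(X)\le Y$.

\begin{proposition}
\label{P1}
If {\rm(P)} has a local-in-time solution, then \eqref{thB}, respectively \eqref{thC}, can be satisfied.
\end{proposition}
{\bf Proof.}
Let $m$, $n$ be as in \eqref{mn}, and put $Z_t:=B(0,\sqrt t)\times[0,t]$.
By the last assertion of Lemma~\ref{carleson} and scaling,
$$
Y:=\liminf_{t\to0}L(t)^b\,n(Z_t)<\infty.
$$
Fix $\xi\in\R^N$ and $\tau>0$. In the formula \eqref{rep} for $v(\sqrt t\xi,t\tau)$, restrict the integral to $Z_{\epsilon t}$, where $\epsilon<\tau$.
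Let $t\to0$, using $L(\epsilon t)/L(t)\to1$, and then let $\epsilon\to0$. This gives
\begin{equation}
\label{lowv}
\liminf_{t\to0}L(t)^bt^{\frac N2}v(\sqrt t\xi,t\tau)\ge YG(\xi,D_2\tau).
\end{equation}
Consider case (B). By \eqref{int} and $Np=\alpha+2$,
\begin{align*}
L(t)^{pb}t^{\frac\alpha2}u(\sqrt t\xi,t)
&=\int G(\xi-z,D_1)L(t)^{pb}t^{\frac\alpha2}\mu(\sqrt tz)\,dz\\
&\quad+\int_0^1\!\!\int G(\xi-z,D_1(1-\tau))\big[L(t)^bt^{\frac N2}v(\sqrt tz,t\tau)\big]^p\,dz\,d\tau.
\end{align*}
By \eqref{lowv} and Fatou's lemma, the lower limit of this expression as $t\to0$ is at least $U(\xi)$, where $U:=c_1U_0+Y^pU_1$.
A second use of Fatou's lemma gives, for every $R>1$,
$$
\liminf_{s\to0}\,sL(s)^{1+b}\int_{B(0,R\sqrt s)}u(x,s)^q\,dx\ge\int_{B(0,R)}U^q\,d\xi.
$$
On the other hand,
$$
n(Z_t)\ge\nu(B(0,\sqrt t))+\int_0^{t/R^2}\!\!\int_{B(0,R\sqrt s)}u^q\,dx\,ds.
$$
By \eqref{logint} we conclude that $bY\ge s_Nc_2+2\int_{B(0,R)}U^q\,d\xi$. Letting $R\to\infty$, we get $F(Y)\le Y$.

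In case (C), $X:=\liminf_{t\to0}L(t)^bm(Z_t)$ is finite too, and \eqref{lowv} holds with $(u,X,D_1)$ in place of $(v,Y,D_2)$.
The last two displays then hold with $U:=XG(\cdot,D_1)$, and they give $F_2(X)\le Y$.
By symmetry, $F_1(Y)\le X$. $\Box$
\vspace{5pt}

For the converse we need linear estimates with sharp leading terms.
Parts (i) and (ii) below are variants of \cite[Lemmas~2.1 and 2.2]{H}.
Put $W(x,t):=P_t^{N-1/q}(x)$ and $\xi:=x/\sqrt t$.

\begin{lemma}
\label{lin}
The following hold for $x\in\R^N$, $0<t\le1$ and $i=1,2$.
\begin{itemize}
\item[{\rm(i)}] $S(D_it)\nu_*\le b^{-1}s_NL^{-b}G(x,D_it)+CL^{-1-b}W$.
\item[{\rm(ii)}] If $0\le f(y,s)\le s^{-1}L(s)^{-1-b}P_s^{N+1}(y)$ for $0<s<t$, then
$$
[H_if](x,t)\le G(x,D_it)\int_0^t\|f(s)\|_1\,ds+CL^{-1-b}W.
$$
\item[{\rm(iii)}] In case {\rm(B)}, $U_0(\xi)+U_1(\xi)+t^{\frac\alpha2}H_1W^p\le C(1+|\xi|)^{-\alpha}$, and
$$
S(D_1t)\mu\le L^{-pb}t^{-\frac\alpha2}\big[c_1U_0(\xi)+CL^{-1}(1+|\xi|)^{-\alpha+\frac1q}\big].
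$$
\end{itemize}
\end{lemma}
{\bf Proof.}
By the mean value theorem, for $|y|\le\sqrt t$ and $0\le s\le t/2$,
\begin{equation}
\label{diff}
|G(x-y,D_i(t-s))-G(x,D_it)|\le C\Big(\frac{|y|}{\sqrt t}+\frac st\Big)W(x,t).
\end{equation}
For $\sqrt t\le|y|\le1$, put $d:=\log(|y|/\sqrt t)=L(t)-L(|y|^2)$.
Since $L\ge\log2$, we have $L(t)/L(|y|^2)\le C(1+d)$, and therefore
$L(t)/L(|y|^2)-1=d/L(|y|^2)\le Cd(1+d)/L(t)$. Hence, for fixed $k>0$,
\begin{equation}
\label{slow}
\Big(\frac{L(t)}{L(|y|^2)}\Big)^k\le1+\frac{C(1+d)^{k+2}}{L(t)}\le1+\frac C{L(t)}\Big(\frac{|y|}{\sqrt t}\Big)^{\frac1q}.
\end{equation}

(i) On $\{|y|\le\sqrt t\}$ use \eqref{diff} with $s=0$, \eqref{logint}, and $\int_{|y|\le\sqrt t}|y|\nu_*\,dy\le C\sqrt t\,L(t)^{-1-b}$.
On $\{|y|>\sqrt t\}$, \eqref{slow} gives $\nu_*(y)\le CL(t)^{-1-b}W(y,t)$, and we apply \eqref{SP}.

(ii) On the set $\{|y|\le\sqrt t,\ s\le t/2\}$ we use \eqref{diff}.
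There $|y|/\sqrt t+s/t\le(s/t)^{1/4}\big(1+(|y|/\sqrt s)^{1/2}\big)$, so the error is at most
$$
CL(t)^{-1-b}W(x,t)\int_0^t\Big(\frac st\Big)^{\frac14}\frac{ds}s\le CL(t)^{-1-b}W(x,t).
$$
Off this set, $\sqrt s+|y|\ge c(\sqrt t+|y|)$, and so $f(y,s)\le CL(t)^{-1-b}(st)^{-1/2}W(y,t)$.
Apply \eqref{SP} and integrate in $s$.

(iii) For $0<a<N$, the function $S(t)|\cdot|^{-a}$ is comparable to $(\sqrt t+|x|)^{-a}$. This bounds $U_0$.
Fix $0<\epsilon<\min\{1,N-\alpha\}$. Since $p/q<1$,
$$
W(y,s)^p=s^{-\frac p{2q}}(\sqrt s+|y|)^{-\alpha-2+\frac pq}\le s^{\frac\epsilon2-1}(\sqrt s+|y|)^{-\alpha-\epsilon}
\le Cs^{\frac\epsilon2-1}\big[S(s)|\cdot|^{-\alpha-\epsilon}\big](y).
$$
Thus $H_1W^p\le Ct^{\epsilon/2}(\sqrt t+|x|)^{-\alpha-\epsilon}\le C(\sqrt t+|x|)^{-\alpha}$.
As $G(x,D_2t)\le CW$, this also bounds $U_1$.
Finally, the monotonicity of $L$ and \eqref{slow} give
$$
\mu(y)\le L(t)^{-pb}\Big[c_1|y|^{-\alpha}+CL(t)^{-1}t^{-\frac\alpha2}\big(1+|y|/\sqrt t\big)^{-\alpha+\frac1q}\Big],
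$$
and the last estimate follows from \eqref{SP}. $\Box$

\begin{proposition}
\label{P2}
If \eqref{thB}, respectively \eqref{thC}, can be satisfied, then {\rm(P)} has a local-in-time solution.
\end{proposition}
{\bf Proof.}
We work with small $t$, for which $L\ge1$, and $o(1)$ refers to $t\to0$.
Put $\delta:=\min\{p,1\}/4$.

\noindent\underline{Case (B)}:
By Lemma~\ref{lin}~(iii), $U_0,U_1\in L^q$. So $F$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and $F(0)>0$.
By assumption $F$ has a least fixed point $Y_0>0$. Since $F(Y)>Y$ on $[0,Y_0)$, we have $F'(Y_0)\le1$. Put
$$
Y(t):=Y_0+L^{-\delta},\qquad
\overline v:=L^{-b}\big[Y(t)G(x,D_2t)+L^{-\frac12}W\big],\qquad
\overline u:=S(D_1t)\mu+H_1\overline v^p.
$$
Because $G(x,D_2t)\le CW$,
\begin{equation}
\label{vp}
\overline v^p\le L^{-pb}\big[Y(t)^pG(x,D_2t)^p+CL^{-2\delta}W^p\big].
\end{equation}
The coefficients $L^{-pb}Y(t)^p$ and $L^{-pb-2\delta}$ increase with $t$, and $H_1[G(\cdot,D_2\,\cdot)^p]=t^{-\alpha/2}U_1(\xi)$.
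Hence Lemma~\ref{lin}~(iii) gives
$$
\overline u\le L^{-pb}t^{-\frac\alpha2}\big[c_1U_0(\xi)+Y(t)^pU_1(\xi)+CL^{-2\delta}(1+|\xi|)^{-\alpha+\frac1q}\big].
$$
Since $q\alpha=N+2$ and $pqb=1+b$, it follows that
$$
\overline u^q\le Ct^{-1}L^{-1-b}P_t^{N+1},\qquad
\|\overline u(t)\|_q^q\le t^{-1}L^{-1-b}\big[\|c_1U_0+Y(t)^pU_1\|_q^q+CL^{-2\delta}\big].
$$
By Lemma~\ref{lin}~(i), (ii) and \eqref{logint},
\begin{equation}
\label{close}
S(D_2t)\nu+H_2\overline u^q\le
G(x,D_2t)\,\frac b2\int_0^tL(s)^{-1-b}\big[F(Y(s))+CL(s)^{-2\delta}\big]\frac{ds}s+CL^{-1-b}W.
\end{equation}
Now $F(Y(t))\le Y_0+(1+o(1))L^{-\delta}$. By \eqref{logint}, the coefficient of $G(x,D_2t)$ in \eqref{close} is at most
$$
L^{-b}\Big[Y_0+\Big(\frac b{b+\delta}+o(1)\Big)L^{-\delta}\Big]\le L^{-b}Y(t)
$$
for small $t$. Also $CL^{-1}\le L^{-1/2}$ for small $t$.
So the right-hand side of \eqref{close} is at most $\overline v$, and $(\overline u,\overline v)$ is a supersolution on a short time interval.

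\noindent\underline{Case (C)}:
The function $F_2\circ F_1$ is positive at $0$, and by assumption it has a least fixed point $Y_0>0$.
Put $X_0:=F_1(Y_0)$ and $h:=F_1'(Y_0)>0$. As above, $F_2'(X_0)h\le1$.
Define $Y(t)$ and $\overline v$ as before, and put
$$
X(t):=X_0+hL^{-\delta},\qquad \overline u:=L^{-b}\big[X(t)G(x,D_1t)+L^{-\frac12}W\big].
$$
Here $W^p=t^{-1}P_t^{N+1}$ and $pb=1+b$.
By \eqref{vp} and its analogue for $\overline u$, Lemma~\ref{lin}~(ii) applies to constant multiples of $\overline u^p$ and $\overline v^p$.
We obtain \eqref{close} with $F_2(X(s))$ in place of $F(Y(s))$,
and the corresponding bound for $S(D_1t)\mu+H_1\overline v^p$ with $G(x,D_1t)$ and $F_1(Y(s))$. Since
$$
F_1(Y(t))=X_0+(h+o(1))L^{-\delta},\qquad F_2(X(t))\le Y_0+(1+o(1))L^{-\delta},
$$
the factor $b/(b+\delta)<1$ again shows that $(\overline u,\overline v)$ is a supersolution for small $t$. $\Box$

\section{Proofs of the main results}
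{\bf Proof of Theorem~\ref{T1}.}
Combine Theorems~\ref{nec} and \ref{suf} with Lemma~\ref{equiv}. $\Box$
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T2}.}
Write $\langle\omega\rangle:=\sup_x\omega(B(x,1))$. For $0<T\le1$ and $T/2<t<T$ we have
\begin{equation}
\label{lowmu}
S(t)\mu\ge c(T)\,\mu(B(x,1))\quad\mbox{on }B(x,1),\qquad c(T)>0.
\end{equation}
We first note that \eqref{DEF} is equivalent to $\langle\sigma_1\rangle<\infty$. This is clear if $p<q$.
If $p=q$, then $q<1+2/N$. One implication follows from \eqref{lowmu}.
The other follows from $\|S(t)\mu\|_\infty\le C\langle\mu\rangle t^{-N/2}$ and $\int_{B(x,1)}S(t)\mu\,dy\le C\langle\mu\rangle$ for $t\le1$.

Assume that $\langle\sigma_1\rangle<\infty$. By Lemmas~\ref{cubes} and \ref{size}, for $T\le1$,
$$
[\sigma_T]_T^{r-1}\le C\int_0^Tt^{\kappa-1-\frac N2(r-1)}\,dt=CT^{\frac12(\beta-N)(r-1)}.
$$
This tends to $0$ as $T\to0$, so Theorem~\ref{suf} gives a solution.

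Conversely, suppose that there is a solution in $\R^N\times[0,T)$ with $T\le1$.
Theorem~\ref{nec} and Lemma~\ref{size} give $\langle\sigma_T\rangle<\infty$.
By \eqref{lowmu}, $\langle\mu\rangle<\infty$. So $S(t)\mu$ is bounded for $T\le t\le1$, and $\langle\sigma_1\rangle<\infty$. $\Box$
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T3}.}
The case $c_1=c_2=0$ is trivial. Parts (b) and (c) are Propositions~\ref{P1} and \ref{P2}.

We prove (a). A self-similar solution with the data $(c_1|x|^{-\alpha},c_2|x|^{-\beta})$ is a global supersolution for the data \eqref{dA}.
Conversely, let $(u_1,v_1)$ be the minimal solution for \eqref{dA} in $\R^N\times[0,T)$. For $R\ge1$,
$$
(u_R,v_R)(x,t):=\big(R^{-\alpha}u_1(x/R,t/R^2),\,R^{-\beta}v_1(x/R,t/R^2)\big)
$$
is the minimal solution in $\R^N\times[0,R^2T)$ for the data $(c_1|x|^{-\alpha},c_2|x|^{-\beta})\chi_{B(0,R)}$.
It therefore increases, as $R\to\infty$, to a pair $(u,v)$.
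This pair is invariant under the scaling of Remark~\ref{R1}~(ii), and it satisfies \eqref{int} with the untruncated data.
By Lemma~\ref{growth} and scaling, $\iint_{\widehat Q}u_R^q\,dx\,dt\le C\ell(Q)^{N-\beta}$ whenever $\ell(Q)\le R\sqrt T/4$.
Hence $u$ is finite almost everywhere. By the first equation in \eqref{int}, $v^p$ is then locally integrable.
So $(u,v)$ is a self-similar solution. $\Box$
\vspace{5pt}

\noindent{\bf Proof of Corollary~\ref{C1}.}
Let $\omega$ have codimension $d$, and let $0<t\le1$. Then $\|S(t)\omega\|_\infty\le Ct^{-d/2}$.
Moreover, $S(t)\omega\ge ct^{-d/2}$ on the $\sqrt t$-neighbourhood $\Omega_t$ of ${\rm supp}\,\omega$, and $|\Omega_t|\ge ct^{d/2}$. Thus
\begin{equation}
\label{codim}
\int_{\Omega_t}[S(t)\omega]^k\,dx\ge ct^{-\frac d2(k-1)},\qquad k>1.
\end{equation}
Suppose that there is a solution, so that $[\sigma_T]_T<\infty$ for some $T\le1$.
Apply \eqref{E} with $f$ the characteristic function of a ball containing both supports.
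By \eqref{codim} with $k=r$ we get $d_2<\beta$, and, if $p=q$, also $d_1<\beta=2/(q-1)$.
If $p<q$, the local finiteness of $\sigma_T$ and \eqref{codim} with $k=q$ give $d_1<2/(q-1)$.

Conversely, let $d_1<2/(q-1)$ and $d_2<\beta$. Since $2/(q-1)\le\beta$, we have $d:=\max\{d_1,d_2\}<\beta$. Also
$$
S(t)\int_0^1[S(s)\mu]^q\,ds\le\int_0^1\|S(s)\mu\|_\infty^{q-1}S(t+s)\mu\,ds\le Ct^{-\frac{d_1}2}.
$$
Hence $\|S(t)\sigma_1\|_\infty\le Ct^{-d/2}$ for $t\le1$, whether $p<q$ or $p=q$.
Lemma~\ref{size} gives $[\sigma_T]_T\le CT^{(\beta-d)/2}$ for $T\le1$, and Theorem~\ref{suf} applies when $T$ is small. $\Box$

\end{document}
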